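\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\lact}{\rightharpoonup}
\newcommand{\ract}{\leftharpoonup}

\begin{document}

\title[Post-Hopf algebras, partial products and solutions of YBE]
{Post-Hopf algebras, partial products and solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short self-contained proof of the theorem of Li, Sheng
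and Tang that a cocommutative post-Hopf algebra has a subadjacent Hopf algebra
and carries a solution of the Yang-Baxter equation. The proof rests on one change
of variables, the passage to partial Grossman-Larson products. First we read off
the subadjacent antipode from its inverse. Then we show that in the new variables
the solution no longer involves the post-Hopf product, so that its invertibility
and the braid relation are cancellations in a group. Finally we recover the
solutions and matched pairs associated with relative Rota-Baxter operators.
\end{abstract}

\keywords{post-Hopf algebra, subadjacent Hopf algebra, Yang-Baxter equation,
relative Rota-Baxter operator, matched pair}
\subjclass[2020]{16T05, 16T25, 17B38}

\maketitle

\tableofcontents

\section{Introduction}

Set-theoretical solutions of the Yang-Baxter equation are closely tied to groups,
as was discovered by Etingof-Schedler-Soloviev \cite{ESS}, Lu-Yan-Zhu \cite{LYZ}
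and Soloviev \cite{So}. Guarnieri and Vendramin expressed this relation through
skew braces in \cite{GV}, and Angiono, Galindo and Vendramin carried it over to
cocommutative Hopf algebras in \cite{AGV}. Later Li, Sheng and Tang \cite{LST}
defined post-Hopf algebras, modelled on the enveloping algebras of post-Lie
algebras \cite{ELM}. Their main result has two parts. For a cocommutative
post-Hopf algebra $(H,\rhd)$, the Grossman-Larson product $x*y=x_1(x_2\rhd y)$
defines a second Hopf algebra $H_\rhd$, over which $H$ is a module bialgebra
\cite[Theorem~2.4]{LST}. Moreover, $\rhd$ and $*$ determine a coalgebra
automorphism $R$ of $H\ot H$ that solves the Yang-Baxter equation
\cite[Theorem~4.7]{LST}.

The earlier proofs of the second part that we know follow two routes. The first
goes through matched pairs. In \cite{LST}, a smash product is twisted into a
double crossproduct, a factorization theorem gives a matched pair, and the braid
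relation is quoted from Guccione, Guccione and Vendramin \cite{GGV}; see also
\cite[Theorem~3.2]{Li}. The elementary proof for skew braces by Childs \cite{Ch}
is of the same kind, its main step being that the second component of $R$ is a
right action. The second route is that of \cite[Theorem~2.3]{AGV}. Once both Hopf
algebra structures are available, a recursively defined guitar map is shown to
intertwine $R$ with the known solution $x\ot y\mapsto y_1\ot S(y_2)xy_3$, using an
antipode calculation and the equivariance of that solution.

In this paper, we derive both parts from the single map
\[
P(x\ot y)=x_1\ot (x_2*y).
\]
It is invertible by the definition of a post-Hopf algebra, and its inverse
contains the antipode of $H_\rhd$. In group notation, applying $P$ twice replaces
a triple $(a,b,c)$ by its partial products $(p,q,r)=(a,\,a*b,\,a*b*c)$. Each of
$R\ot\id$ and $\id\ot R$ then changes just one variable, by
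\[
p\mapsto p^{-1}q\qquad\text{and}\qquad q\mapsto pq^{-1}r
\]
respectively. The product $\rhd$ has disappeared, and the braid relation takes two
lines. We need no matched pair identity, right action or equivariance property,
and we quote no solution of the Yang-Baxter equation.

Several ingredients are borrowed. The group notation is justified by the standard
functor of points. Liu, Ma and Ta \cite{LMT} recently applied it in the dual
setting of affine post-group schemes, and the transfer of identities from skew
braces to cocommutative Hopf braces is discussed in \cite{BGS}. Our check of the
group axioms for $*$ is essentially the one for post-groups due to Bai, Guo, Sheng
and Tang \cite[Theorem~2.4]{BGST}. The map $P$ is the Galois map of $H_\rhd$, whose
invertibility is a classical criterion for an antipode. The partial products are
the guitar map of \cite{ESS,LYZ,So,AGV} followed by partial products for the
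original multiplication, and the two substitutions above are a familiar form of
Artin's action of the braid group \cite{Bi}. Our contribution is to work in these
variables from the start, which removes the intermediate results of both routes.

The paper has three further sections. In Section~\ref{sec:sub}, we invert $P$ and
obtain the subadjacent Hopf algebra. In Section~\ref{sec:ybe}, we prove the
Yang-Baxter equation, which completes the proof of the main result. In
Section~\ref{sec:rb}, on which that proof does not depend, we treat relative
Rota-Baxter operators and matched pairs.

\vspace{2mm}

\noindent
{\bf Convention.}
The ground field $\bk$ is arbitrary. We use the Sweedler notation
$\Delta(x)=x_1\ot x_2$, and juxtaposition always denotes the original product of a
Hopf algebra. Results of \cite{LST} are numbered as in its arXiv version.

\section{Post-Hopf algebras and subadjacent Hopf algebras}\label{sec:sub}

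In this section, first we recall post-Hopf algebras and put their axioms in group
notation. Then we invert $P$ and deduce the first part of the main result.

\subsection{Post-Hopf algebras and their points}

\begin{defn}[{\cite[Definition~2.1]{LST}}]
A {\bf post-Hopf algebra} $(H,\rhd)$ consists of a Hopf algebra
$(H,\cdot,1,\Delta,\vep,S)$ and a coalgebra homomorphism $\rhd:H\ot H\to H$ such
that, for all $x,y,z\in H$,
\begin{align}
x\rhd(yz)&=(x_1\rhd y)(x_2\rhd z),\label{eq:H1}\\
x\rhd(y\rhd z)&=\big(x_1(x_2\rhd y)\big)\rhd z,\label{eq:H2}
\end{align}
and such that $x\mapsto(x\rhd-)$ has a convolution inverse $\beta:H\to\End(H)$,
that is,
\begin{equation}\label{eq:H3}
x_1\rhd\beta_{x_2}(y)=\beta_{x_1}(x_2\rhd y)=\vep(x)y.
\end{equation}
\end{defn}

For a cocommutative post-Hopf algebra $(H,\rhd)$, we put
\begin{equation}\label{eq:GL}
x*y=x_1(x_2\rhd y),\qquad S_\rhd(x)=\beta_{x_1}(S(x_2)).
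\end{equation}

Let $C$ be any cocommutative coalgebra. By a {\bf point} of $H^{\ot n}$ we mean a
coalgebra homomorphism $C\to H^{\ot n}$, and we write $G$ for the set of points of
$H$. The tensor product is the categorical product of cocommutative coalgebras.
Explicitly, $a,b\in G$ give the point $(a,b)=(a\ot b)\Delta_C$ of $H\ot H$, and
every point $f$ of $H\ot H$ has this form for exactly one pair, namely
$a=(\id\ot\vep)f$ and $b=(\vep\ot\id)f$. In the same way, the points of $H^{\ot n}$
form the set $G^n$.

A coalgebra homomorphism $H^{\ot m}\to H^{\ot n}$ induces a map $G^m\to G^n$ by
composition. Tensor products of homomorphisms act componentwise, $\Delta$ acts by
$a\mapsto(a,a)$, the flip exchanges two entries, and $\vep$ deletes an entry. Thus
a Sweedler formula built from coalgebra homomorphisms is again a coalgebra
homomorphism, and it acts on points by the same formula with the subscripts erased.
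Conversely,
\begin{equation}\tag{Y}\label{eq:Y}
\text{\emph{coalgebra homomorphisms that agree on points, for every $C$, are equal.}}
\end{equation}
Indeed, take $C=H^{\ot m}$ and the point $\id_C$.

In particular, the Hopf algebra axioms say that $G$ is a group under convolution,
with identity $e=\vep_C(-)1$ and inverse $a^{-1}=S(a)$. The product $*$ is a
coalgebra homomorphism, and for $a,b,c\in G$,
Eqs.~\eqref{eq:GL}, \eqref{eq:H1} and \eqref{eq:H2} read
\begin{align}
a*b&=a(a\rhd b),\label{eq:G0}\\
a\rhd(bc)&=(a\rhd b)(a\rhd c),\label{eq:G1}\\
a\rhd(b\rhd c)&=(a*b)\rhd c.\label{eq:G2}
\end{align}

\subsection{The subadjacent Hopf algebra}

\begin{lemma}\label{lem:P}
Let $(H,\rhd)$ be a cocommutative post-Hopf algebra. Then
$P(x\ot y)=x_1\ot(x_2*y)$ is a coalgebra automorphism of $H\ot H$, and
\begin{equation}\label{eq:Pinv}
P^{-1}(x\ot 1)=x_1\ot S_\rhd(x_2).
\end{equation}
\end{lemma}

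\begin{proof}
The coalgebra homomorphism $P$ is the map $x\ot y\mapsto x_1\ot(x_2\rhd y)$
followed by $x\ot y\mapsto x_1\ot x_2y$. By \eqref{eq:H3} and the antipode axiom,
these have the linear inverses $x\ot y\mapsto x_1\ot\beta_{x_2}(y)$ and
$x\ot y\mapsto x_1\ot S(x_2)y$. So $P$ is bijective and \eqref{eq:Pinv} holds. The
inverse of a bijective coalgebra homomorphism is a coalgebra homomorphism.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.4]{LST}}]\label{thm:sub}
For every cocommutative post-Hopf algebra $(H,\rhd)$, the tuple
$H_\rhd=(H,*,1,\Delta,\vep,S_\rhd)$ is a Hopf algebra, the {\bf subadjacent Hopf
algebra}. Moreover, $\rhd$ makes the original Hopf algebra $H$ a left
$H_\rhd$-module bialgebra.
\end{theorem}

\begin{proof}
On points, $P(a,b)=(a,a*b)$, so $*$ is left cancellative by Lemma~\ref{lem:P}. By
\eqref{eq:Pinv}, the map $S_\rhd=(\vep\ot\id)P^{-1}(-\ot1)$ is a coalgebra
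homomorphism, and $a*S_\rhd(a)=e$. By \eqref{eq:G0}--\eqref{eq:G2},
\[
(a*b)*c=a(a\rhd b)\big(a\rhd(b\rhd c)\big)=a\big(a\rhd(b*c)\big)=a*(b*c).
\]
Also $a\rhd e=e$ by \eqref{eq:G1}, so $a*e=a$. Left cancellation in $e*e*a=e*a$
gives $e*a=a$, and then left cancellation in $a*S_\rhd(a)*a=a*e$ gives
$S_\rhd(a)*a=e$. Hence $(G,*)$ is a group with identity $e$ and inversion $S_\rhd$.
Since $e\rhd a=e*a=a$, Eqs.~\eqref{eq:G1} and \eqref{eq:G2} say that it acts on
$(G,\cdot)$ by automorphisms.

By \eqref{eq:Y}, these identities are the associativity, unit and antipode axioms
for $H_\rhd$ and the module algebra axioms for $H$. The remaining axioms state that
$*$, the unit and $\rhd$ are coalgebra homomorphisms, which we already know.
\end{proof}

\section{Partial products and solutions of the Yang-Baxter equation}\label{sec:ybe}

In this section, we prove the second part of the main result by passing to partial
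products.

\begin{defn}
For a vector space $V$, a linear automorphism $R$ of $V\ot V$ is a {\bf solution of
the Yang-Baxter equation} if $R_{12}=R\ot\id$ and $R_{23}=\id\ot R$ satisfy
\[
R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}.
\]
\end{defn}

\begin{theorem}[{\cite[Theorem~4.7]{LST}}]\label{thm:ybe}
For a cocommutative post-Hopf algebra $(H,\rhd)$, put
\[
x\lhd y=S_\rhd(x_1\rhd y_1)*x_2*y_2,\qquad
R(x\ot y)=(x_1\rhd y_1)\ot(x_2\lhd y_2).
\]
Then $R$ is a coalgebra automorphism of $H\ot H$ and a solution of the Yang-Baxter
equation.
\end{theorem}

\begin{proof}
The map $R$ is built from coalgebra homomorphisms, so it is one, and on points
\[
R(a,b)=\big(a\rhd b,\ S_\rhd(a\rhd b)*a*b\big).
\]
Thus $R$ preserves the $*$-product of a pair and replaces its first entry by
$a\rhd b=a^{-1}(a*b)$. In other words,
\[
PRP^{-1}(p,q)=(p^{-1}q,\,q).
\]
This map has the inverse $(p,q)\mapsto(qp^{-1},q)$, which is induced by the
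coalgebra homomorphism $x\ot y\mapsto y_1S(x)\ot y_2$. So $R$ is invertible by
\eqref{eq:Y}.

Since $(G,*)$ is a group, we may use the partial products
\[
p=a,\qquad q=a*b,\qquad r=a*b*c
\]
as coordinates of a triple $(a,b,c)\in G^3$. As we have just seen, $R_{12}$ keeps
$q$ and $r$, and replaces $p$ by $p^{-1}q$. Likewise, $R_{23}$ keeps $p$ and $r$,
and replaces $q$ by
\begin{equation}\label{eq:key}
a*(b\rhd c)\overset{\eqref{eq:G0}}{=}a\big(a\rhd(b\rhd c)\big)
\overset{\eqref{eq:G2}}{=}p(q\rhd c)\overset{\eqref{eq:G0}}{=}pq^{-1}r.
\end{equation}
In these coordinates, the two sides of the braid relation are therefore
\begin{align*}
(p,q,r)&\xrightarrow{R_{12}}(p^{-1}q,\,q,\,r)
\xrightarrow{R_{23}}(p^{-1}q,\,p^{-1}r,\,r)
\xrightarrow{R_{12}}(q^{-1}r,\,p^{-1}r,\,r),\\
(p,q,r)&\xrightarrow{R_{23}}(p,\,pq^{-1}r,\,r)
\xrightarrow{R_{12}}(q^{-1}r,\,pq^{-1}r,\,r)
\xrightarrow{R_{23}}(q^{-1}r,\,p^{-1}r,\,r).
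\end{align*}
They agree, and \eqref{eq:Y} finishes the proof.
\end{proof}

\begin{remark}
The same computation applies to any number of factors. The coalgebra automorphism
$P_{n-1,n}\cdots P_{23}P_{12}$ of $H^{\ot n}$ sends an $n$-tuple of points to its
partial products $(p_1,\dots,p_n)$. Put $p_0=e$. By \eqref{eq:key}, the operator
$R_{i,i+1}$ changes only $p_i$, which becomes $p_{i-1}p_i^{-1}p_{i+1}$. So, up to
isomorphism, the representation of the braid group on $H^{\ot n}$ does not depend
on $\rhd$. The trivial structure $x\rhd y=\vep(x)y$ has
$R(x\ot y)=y_1\ot S(y_2)xy_3$, and we recover the equivalence of representations in
\cite[Theorem~2.3]{AGV}.
\end{remark}

\section{Relative Rota-Baxter operators and matched pairs}\label{sec:rb}

In this section, we apply the main result to relative Rota-Baxter operators. For
completeness, we also obtain the matched pairs through which the proof in
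\cite{LST} passes.

\begin{defn}[{\cite[Definition~3.1]{LST}}]
Suppose that a Hopf algebra $K$ is a left module bialgebra over a Hopf algebra $H$,
with action $\lact$. A {\bf relative Rota-Baxter operator} is a coalgebra
homomorphism $T:K\to H$ with
\begin{equation}\label{eq:RB}
T(u)T(v)=T\big(u_1(T(u_2)\lact v)\big),\qquad\forall u,v\in K.
\end{equation}
\end{defn}

\begin{coro}[{\cite[Corollaries~3.4 and~4.11]{LST}}]\label{cor:RB}
Let $T:K\to H$ be a relative Rota-Baxter operator with $K$ cocommutative. Then
$u\rhd v=T(u)\lact v$ is a post-Hopf algebra structure on $K$. Consequently, it
gives a subadjacent Hopf algebra $K_T$ and a solution of the Yang-Baxter equation
on $K$.
\end{coro}

\begin{proof}
The map $\rhd$ is a composite of coalgebra homomorphisms. Eq.~\eqref{eq:H1} follows
from the module algebra axiom, Eq.~\eqref{eq:H2} follows by letting both sides of
\eqref{eq:RB} act on $K$, and Eq.~\eqref{eq:H3} holds with
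$\beta_u(v)=S_H(T(u))\lact v$. Now apply Theorems~\ref{thm:sub} and~\ref{thm:ybe}.
\end{proof}

Assume that $H$ is cocommutative too, and denote points of $H$ by $g,h$ and points
of $K$ by $a,b$. In view of \eqref{eq:Y}, a {\bf matched pair}
$(H,K_T,\lact,\ract)$ consists of a left action $\lact:H\ot K_T\to K_T$ and a right
action $\ract:H\ot K_T\to H$, both coalgebra homomorphisms, such that $g\lact e=e$,
$e\ract a=e$ and
\begin{align}
g\lact(a*b)&=(g\lact a)*\big((g\ract a)\lact b\big),\label{eq:M1}\\
(gh)\ract a&=\big(g\ract(h\lact a)\big)(h\ract a).\label{eq:M2}
\end{align}
The further symmetry axiom in \cite[Definition~4.1]{LST} holds automatically by
cocommutativity. The calculation below is the usual one for groups; compare
\cite{BGST,LYZ} and \cite[Proposition~3.1]{AGV}.

\begin{prop}[{\cite[Theorem~4.3]{LST}}]
Let $T:K\to H$ be a relative Rota-Baxter operator with $K$ and $H$ cocommutative.
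Then $(H,K_T,\lact,\ract)$ is a matched pair, where
\[
x\ract u=S_H\big(T(x_1\lact u_1)\big)x_2T(u_2),\qquad\forall x\in H,\ u\in K.
\]
\end{prop}

\begin{proof}
The map $\ract$ is a coalgebra homomorphism, with
$g\ract a=T(g\lact a)^{-1}gT(a)$ on points. By \eqref{eq:RB}, we have
$T(a*b)=T(a)T(b)$, so $T(e)=e$. Together with $g\lact e=e$, this gives $g\ract e=g$,
while $e\ract a=e$ is immediate. Eq.~\eqref{eq:M1} holds because
\[
(g\lact a)*\big((g\ract a)\lact b\big)=(g\lact a)\big(gT(a)\lact b\big)=g\lact(a*b).
\]
Applying $T$ to it, we see that $\ract$ is a right action:
\[
(g\ract a)\ract b
=T\big((g\ract a)\lact b\big)^{-1}T(g\lact a)^{-1}gT(a)T(b)=g\ract(a*b).
\]
Finally, the right side of \eqref{eq:M2} is
\[
T(gh\lact a)^{-1}g\,T(h\lact a)\,T(h\lact a)^{-1}h\,T(a)=(gh)\ract a.\qedhere
\]
\end{proof}

\begin{remark}
For a cocommutative post-Hopf algebra, Theorem~\ref{thm:sub} shows that
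$\id:H\to H_\rhd$ is a relative Rota-Baxter operator. The proposition then gives
the matched pair $(H_\rhd,H_\rhd,\rhd,\lhd)$ of \cite[Corollary~4.5]{LST}.
\end{remark}

\end{document}
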